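\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rk}{rk}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\WR}{\mathcal{R}}

\title[Forms over fields of dimension one]
{Forms of degree $q$ in $2q$ variables\\
over fields of cohomological dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Cohomological dimension, zero-cycles, Weil transfer,
Severi-Brauer varieties.\\
{\em Mathematics Subject Classification (2020):} 12G10; 14C25; 14G05}


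\begin{document}

\begin{abstract}
We construct a field of characteristic $0$ and cohomological dimension $1$
with the following property. For every prime $p$ and every power $q\geq4$ of
$p$, there is a smooth hypersurface of degree $q$ in $\PP^{2q-1}$ all of whose
closed points have degree divisible by $p$. The hypersurface comes from a
hyperplane section of a Weil transfer of the projective line.
\end{abstract}

\maketitle

\section{Introduction}

A field is called $C_1$ if every form over it with more variables than its
degree has a non-trivial zero. Such a field has cohomological dimension at most
$1$, and Ax \cite{Ax} showed that the converse fails. Kato and Kuzumaki
\cite{KK} proposed to restore the converse by asking for zero-cycles in place of
points. A field has their property $C_i^0$ if, over each of its finite
extensions, every hypersurface of degree $d$ in $\PP^n$ with $d^i\leq n$ has a
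zero-cycle of degree $1$. Recent work on these properties can be found in
\cite{GK}.

Let $p$ be a prime. We call a form, or a system of forms, {\em $p$-anisotropic}
if it has no non-trivial zero in any finite field extension of degree prime to
$p$. This means that all closed points of the corresponding projective scheme
have degree divisible by $p$. A system of $r$ forms is {\em non-singular} if this
scheme is smooth of codimension $r$.

Colliot-Th\'el\`ene and Madore \cite{CTM} proved that a field of cohomological
dimension $1$ need not be $C_1^0$. Their examples include a $3$-anisotropic cubic
form in $4$ variables and a $2$-anisotropic pair of quadratic forms in $5$
variables. For every prime $p\geq5$, Colliot-Th\'el\`ene \cite{CT} found a
$p$-anisotropic form of degree $p$ in $p+1$ variables. Each of these examples
exceeds the $C_1$ bound by a single variable. They leave open how many variables
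a $p$-anisotropic form of a given degree can have over a field of cohomological
dimension $1$. Forms of prime degree are the basic case, since they cannot be
produced by substituting forms of smaller degree into one another.

Our main result is that twice the $C_1$ bound is attained. For $q=p$, it raises
the number of variables in \cite{CT} from $p+1$ to $2p$.

\begin{thm}
\label{thm1}
Every field $k$ of characteristic $0$ is contained in a field of cohomological
dimension $1$ over which, for every prime $p$ and every power $q\geq4$ of $p$,
there is a non-singular $p$-anisotropic form of degree $q$ in $2q$ variables.
\end{thm}

The degrees $2$ and $3$ can be included if we allow systems. Theorem \ref{thm1}
is the case $r=1$ of the next statement.

\begin{thm}
\label{thm2}
Every field $k$ of characteristic $0$ is contained in a field of cohomological
dimension $1$ with the following property. For every prime $p$, every power $q$
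of $p$, and every integer $r$ with $r(q-1)\geq3$, there is a non-singular
$p$-anisotropic system of $r$ forms of degree $q$ in $(r+1)q$ variables.
\end{thm}

For instance, there are two cubic forms in $9$ variables, and three quadratic
forms in $8$ variables, with no zero-cycle of degree $1$.

These results fall short of a complete answer. They show that $C_i^0$ can fail in
cohomological dimension $1$ for every real $i<3/2$ (Corollary \ref{exponent}), but
they do not decide whether $C_2^0$ can fail. Nor do we settle the case of a single
cubic form in $5$ or $6$ variables.

We use the following ideas from earlier work. The field is a tower of function
fields, as in Merkurjev's construction \cite{Me}; for towers of this kind in
dimension $1$, see \cite{Du} and \cite{CTM}. As in \cite{CT}, the Lefschetz theorem
ensures that the variety under consideration splits no Brauer class. The degree
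formula of Rost, used in \cite{CT}, is replaced here by a congruence between the
Euler characteristic and the rank of a coherent sheaf. Related uses of Euler
characteristics occur in \cite{Z}, \cite{Hau}, and \cite{ELW}.

The gain in the number of variables comes from the choice of the variety. We first
work with singular forms, defined on a vector space over an extension $L$ of degree
$q$. Their zero locus is stable under multiplication by $L^\times$. The quotient is a
smooth complete intersection in a Weil transfer of a projective space, and its
dimension is small enough for the congruence to hold. The forms are made
non-singular only at the last step.

In Section \ref{sec:weil} we introduce these complete intersections and establish
the congruence for the generic one. In Section \ref{sec:ext} we describe field
extensions which preserve it. Theorems \ref{thm1} and \ref{thm2} are proved in
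Section \ref{sec:proofs}. Other degrees are treated in Section \ref{sec:gen}.

\section{Linear sections of a Weil transfer}
\label{sec:weil}

All fields have characteristic $0$. For a smooth projective geometrically integral
variety $Y$ over a field $K$, we write $K_0(Y)$ for the Grothendieck group of vector
bundles, which is also the Grothendieck group of coherent sheaves. We define a
homomorphism
$$
\delta\colon K_0(Y)\to\Z,\qquad \delta(x)=\chi(x)-\rk x,
$$
where $\chi$ is the Euler characteristic over $K$. It is compatible with extension
of the base field.

Fix a prime $p$, a power $q>1$ of $p$, an integer $r\geq1$, and a field extension
$L/F$ of degree $q$. Let
$$
P=\WR_{L/F}\,\PP^r_L
$$
be the Weil transfer of the projective space. Let $\Sigma$ be the set of
$F$-embeddings of $L$ into an algebraic closure $\bar F$. Then
$P_{\bar F}=(\PP^r)^\Sigma$, and the Galois group permutes the factors transitively.
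For $a\in\Z^\Sigma$ we write $\cO(a)$ for the line bundle of multidegree $a$ on
$P_{\bar F}$. The bundle $\cO(1,\dots,1)$ descends to a very ample line bundle $H$
on $P$. We set $W=H^0(P,H)$.

The $F$-vector space $V=L^{r+1}$ has dimension $(r+1)q$, and
$V_{\bar F}=\bigoplus_{\sigma\in\Sigma}\bar F^{\,r+1}$. The space $W_{\bar F}$
consists of the polynomials on $V_{\bar F}$ which are linear in each of the $q$
summands. By descent, the elements of $W$ are forms of degree $q$ on $V$.

Let $F(W^r)$ be the function field of the affine space $W^r$, and let
$(f_1,\dots,f_r)$ be the generic $r$-tuple, defined over this field. We write
$$
Y\subset P_{F(W^r)}
$$
for its zero scheme. By Bertini's theorem, $Y$ is smooth and geometrically integral
of dimension $r(q-1)$. The partial intersections $f_1=\dots=f_j=0$ are smooth and
geometrically integral too. In the rest of this section, $K$ is an arbitrary field
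extension of $F(W^r)$.

\begin{lemma}
\label{zeros}
Assume that $L\otimes_FK$ is a field. If the forms $f_1,\dots,f_r$ have a common
non-trivial zero in $V_K$, then $Y(K)\ne\emptyset$.
\end{lemma}

\begin{proof}
A non-zero vector of $V_K=(L\otimes_FK)^{r+1}$ spans a line over the field
$L\otimes_FK$. It therefore gives a point of $\PP^r(L\otimes_FK)=P(K)$. The section
$f_i$ vanishes at this point if and only if the form $f_i$ vanishes at the vector.
\end{proof}

For $z\in K_0(P_K)$, the Koszul resolution of $\cO_Y$ gives
\begin{equation}
\label{koszul}
\delta(z|_{Y_K})=
\sum_{j=0}^r(-1)^j\binom rj\,\chi\big(z\cdot[H]^{-j}\big)-\rk z.
\end{equation}
The Euler characteristics on the right are computed by the K\"unneth formula:
\begin{equation}
\label{kunneth}
\chi\big(\cO(a)\big)=\prod_{\sigma\in\Sigma}b(a_\sigma),
\qquad
b(t)=\frac{(t+1)(t+2)\cdots(t+r)}{r!}.
\end{equation}

\begin{prop}
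\label{generic}
The integer $\delta(x)$ is divisible by $p$ for every $x\in K_0(Y)$.
\end{prop}

\begin{proof}
Let $\mathcal Y\subset P\times W^r$ be the incidence variety. Since $H$ is generated
by its sections, $\mathcal Y$ is a vector bundle over $P$. Hence the pull-back
$K_0(P)\to K_0(\mathcal Y)$ is an isomorphism. The variety $Y$ is the generic fiber
of $\mathcal Y\to W^r$, so $K_0(\mathcal Y)\to K_0(Y)$ is surjective by
localization. Thus $x$ is the restriction of some $z\in K_0(P)$.

The classes $[\cO(a)]$ with $a\in\{0,\dots,r\}^\Sigma$ form a basis of
$K_0(P_{\bar F})$, permuted by the Galois group. The image of $z$ is invariant, so it
is an integral combination of orbit sums. By \eqref{kunneth}, the right side of
\eqref{koszul} takes the same value on all members of an orbit. We check that its
value on each orbit sum is divisible by $p$.

Let $G$ be the image of the Galois group in the symmetric group of $\Sigma$. The
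group $G$ is transitive and $|\Sigma|$ is a power of $p$. A Sylow $p$-subgroup of
$G$ is therefore transitive as well, and it fixes only the constant tuples $a$. So
the $G$-orbit of a non-constant tuple has cardinality divisible by $p$.

It remains to consider a constant tuple $a=(c,\dots,c)$. By Fermat's little theorem,
$$
\sum_{j=0}^r(-1)^j\binom rj\,b(c-j)^q\equiv
\sum_{j=0}^r(-1)^j\binom rj\,b(c-j)\pmod p.
$$
The second sum is the $r$-th difference of a polynomial of degree $r$ with leading
coefficient $1/r!$. It equals $1$, which is the rank of $\cO(a)$.
\end{proof}

The congruence also takes care of the hypothesis of Lemma \ref{zeros}.

\begin{lemma}
\label{field}
If $L\otimes_FK$ is not a field, then $\delta(x)=1$ for some $x\in K_0(Y_K)$.
\end{lemma}

\begin{proof}
Write $L\otimes_FK=L_1\times L_2$ with non-zero \'etale $K$-algebras $L_1$ and $L_2$.
Then $P_K=P_1\times P_2$, where $P_i=\WR_{L_i/K}\,\PP^r$. Choose a rational point $u$
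of $P_1$, and let $z$ be the class of the structure sheaf of $u\times P_2$. Then
$\rk z=0$ and
$$
\chi\big(z\cdot[H]^{-j}\big)=b(-j)^{\dim_KL_2}.
$$
This is $1$ for $j=0$ and $0$ for $j=1,\dots,r$. Formula \eqref{koszul} now gives
$\delta(z|_{Y_K})=1$.
\end{proof}

\begin{lemma}
\label{brauer}
If $r(q-1)\geq3$, then the map $\Br K\to\Br K(Y)$ is injective.
\end{lemma}

\begin{proof}
Set $\Gamma=\Gal(\bar K/K)$. We pass from $P_{\bar K}$ to $Y_{\bar K}$ by taking
successive smooth ample divisors, each of dimension at least $3$. In characteristic
$0$, restriction to such a divisor is an isomorphism on Picard groups by the
Grothendieck-Lefschetz theorem \cite[Chapter IV, \S3]{Har}. Hence
$\Pic P_{\bar K}\to\Pic Y_{\bar K}$ is an isomorphism of $\Gamma$-modules.

The Hochschild-Serre spectral sequence gives an exact sequence
$$
(\Pic Y_{\bar K})^\Gamma\to\Br K\to\Br Y_K
$$
and a compatible sequence for $P_K$. For $P_K$ the first map is zero, because
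$P(K)\ne\emptyset$. It is therefore zero for $Y_K$. Finally, $\Br Y_K$ injects into
$\Br K(Y)$ because $Y_K$ is smooth.
\end{proof}

\section{Some field extensions}
\label{sec:ext}

In this section $p$ is a prime and $Y$ is any smooth projective geometrically
integral variety over a field $F$ such that
\begin{equation}
\label{inj}
\text{$\Br K\to\Br K(Y)$ is injective for every field extension $K/F$.}
\end{equation}
We call an extension $K/F$ {\em admissible} if $\delta(x)$ is divisible by $p$ for
every $x\in K_0(Y_K)$.

A subfield of an admissible field, if it contains $F$, is admissible. A directed
union of admissible fields is admissible, since a vector bundle over the union is
defined over one of its members.

\begin{lemma}
\label{finite}
Let $K$ be admissible. Then $Y(K)=\emptyset$, and every finite extension $K'/K$ of
degree prime to $p$ is admissible.
\end{lemma}

\begin{proof}
We may assume that $\dim Y>0$, as we do from now on. The structure sheaf of a
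rational point then has $\delta=1$, which gives the first assertion. The push-forward
$K_0(Y_{K'})\to K_0(Y_K)$ multiplies both the rank and the Euler characteristic by
$[K':K]$. This gives the second.
\end{proof}

We recall Quillen's theorem on Severi-Brauer schemes \cite[\S8, Theorem 4.1]{Q}, in
the case we need. Let $A$ be a central simple $K$-algebra and $S$ its Severi-Brauer
variety. There is a vector bundle $\cJ$ of rank $\deg A$ on $S$, with a right action
of $A$, such that $K_0(Y_K\times S)$ is generated by the classes
\begin{equation}
\label{quillen}
\big[\cJ^{\otimes i}\otimes_{A^{\otimes i}}\cE\big],\qquad 0\leq i<\deg A.
\end{equation}
Here $\cE$ runs over the vector bundles on $Y_K$ with a left action of
$A^{\otimes i}$, and both factors are pulled back to the product.

\begin{prop}
\label{SB}
If $K$ is admissible and $S$ is a Severi-Brauer variety over $K$, then $K(S)$ is
admissible. In particular, every purely transcendental extension of $K$ is admissible.
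\end{prop}

\begin{proof}
The restriction $K_0(Y_K\times S)\to K_0(Y_{K(S)})$ is surjective by localization. It
is enough to treat the image $x$ of a class \eqref{quillen}.

Write $A^{\otimes i}\simeq M_m(D)$, where $D$ is a central division $K$-algebra of
degree $d$. The generic fiber of $\cJ^{\otimes i}$ has dimension $md$, so it is the
simple right module over the split algebra $A^{\otimes i}\otimes_KK(S)$. This algebra
is a sum of $md$ copies of that module, whence
$$
md\cdot x=[\cE_{K(S)}].
$$
On the other hand, $\cE\simeq\cF^{\oplus m}$ for a vector bundle $\cF$ on $Y_K$ with a
left action of $D$. We obtain the equality of integers
$$
d\cdot\delta(x)=\delta([\cF]).
$$
The right side is divisible by $p$, since $K$ is admissible. This finishes the proof
if $d$ is prime to $p$.

Assume that $p$ divides $d$. The cohomology groups of $\cF$ are vector spaces over
$D$, so $\chi(\cF)$ is divisible by $d^2$. The generic fiber of $\cF$ is a module over
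$D_{K(Y)}$, so $\rk\cF$ is divisible by $d\cdot\ind D_{K(Y)}$. By \eqref{inj}, the
algebras $D$ and $D_{K(Y)}$ have the same exponent. As the index and the exponent have
the same prime factors, $p$ divides $\ind D_{K(Y)}$. Thus $pd$ divides
$\delta([\cF])$, and $p$ divides $\delta(x)$.

For the last assertion, take $S$ to be a projective space and pass to a directed
union.
\end{proof}

\begin{cor}
\label{onep}
Every admissible field $K$ has an admissible extension of cohomological dimension at
most $1$.
\end{cor}

\begin{proof}
We build a chain $K=E_0\subset E_1\subset\cdots$. Let $E_{2n+1}$ be the fixed field of
a Sylow $p$-subgroup of the absolute Galois group of $E_{2n}$. Choose a Severi-Brauer
variety for each element of $\Br E_{2n+1}$, and let $E_{2n+2}$ be the directed union
of the function fields of their finite products. By Lemma \ref{finite} and Proposition
\ref{SB}, all these fields are admissible, and so is their union $E$.

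By construction, $\Br E=0$. Every finite extension of $E$ is defined over some
$E_{2n+1}$, so its degree is a power of $p$. Hence the absolute Galois group $\Gamma$
of $E$ is a pro-$p$ group, and $E$ contains the $p$-th roots of unity. It follows that
$H^2(\Gamma,\Z/p)=0$. A pro-$p$ group with this property has cohomological dimension
at most $1$, see \cite[Chapter I, \S4]{S}.
\end{proof}

The field just constructed depends on $p$. The next statement allows us to treat all
primes together.

\begin{cor}
\label{weilSB}
Let $K$ be admissible, $K'/K$ a finite field extension of any degree, and $S$ a
Severi-Brauer variety over $K'$. Then the function field of $R=\WR_{K'/K}\,S$ is
admissible.
\end{cor}

\begin{proof}
Let $E/K$ be given by Corollary \ref{onep}. The algebra $K'\otimes_KE$ is a product of
finite field extensions of $E$, and each of them splits $S$. So $R_E$ is a product of
Weil transfers of projective spaces and contains an affine space as a dense open subset.
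The field $E(R)$ is therefore purely transcendental over $E$. It is admissible by
Proposition \ref{SB}, and it contains $K(R)$.
\end{proof}

\section{Proofs of the main theorems}
\label{sec:proofs}

We start with the passage to non-singular forms. For a field $F$, let
$$
\hat F=\bigcup_{n\geq1}F((t^{1/n}))
$$
be the field of Puiseux series. Its finite extensions are exactly the fields $\hat E$
with $E/F$ finite, and $[\hat E:\hat F]=[E:F]$. In particular, $F$ and $\hat F$ have
the same absolute Galois group.

\begin{lemma}
\label{smooth}
Let $f_1,\dots,f_r$ be a $p$-anisotropic system of forms over $F$ in $N>r$ variables.
Then there is a non-singular $p$-anisotropic system over $\hat F$ with the same degrees
and the same number of variables.
\end{lemma}

\begin{proof}
By Bertini's theorem, there is a non-singular system $g_1,\dots,g_r$ over $F$ in $N$
variables with $\deg g_i=\deg f_i$. Non-singularity of the system $(uf_i+g_i)$ is an
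open condition on the parameter $u$. It holds at $u=0$, and hence at the transcendental
value $u=1/t$. So the system $(f_i+tg_i)$ is non-singular.

Suppose that it has a non-trivial zero over $\hat E$, where $[E:F]$ is prime to $p$.
Scale this zero so that the least valuation of its coordinates is $0$. Its reduction is
a non-trivial common zero of $f_1,\dots,f_r$ over $E$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
For each pair $(q,r)$ as in the statement, apply the construction of Section
\ref{sec:weil} to the extension $k(s^{1/q})/k(s)$, where $s$ is an indeterminate. We get
a space of forms $W_{q,r}$ and a generic complete intersection $Y_{q,r}$. Let $F_0$ be
the purely transcendental extension of $k(s)$ obtained by adjoining independent
coordinates for all the spaces $(W_{q,r})^r$.

By Lemma \ref{brauer}, each $Y_{q,r}$ satisfies \eqref{inj}. We call a field admissible
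if it is admissible for every $Y_{q,r}$, with respect to the prime dividing $q$. By
Propositions \ref{generic} and \ref{SB}, the field $F_0$ is admissible.

Given $F_n$, consider the varieties $\WR_{E/F_n}\,S$, where $E$ runs over the finite
extensions of $F_n$ and $S$ over the Severi-Brauer varieties over $E$, up to
isomorphism. These varieties are geometrically integral. Let $F_{n+1}$ be the directed
union of the function fields of their finite products. Applying Corollary \ref{weilSB}
to one factor at a time, we see that $F_{n+1}$ is admissible if $F_n$ is. Hence
$F=\bigcup_nF_n$ is admissible.

Let $F'/F$ be a finite extension and $S'$ a Severi-Brauer variety over $F'$. For some
$n$, there are a finite extension $E/F_n$ with $F'=E\otimes_{F_n}F$ and a Severi-Brauer
variety $S$ over $E$ with $S'=S_{F'}$. Then
$$
S'(F')=(\WR_{E/F_n}\,S)(F)\ne\emptyset.
$$
So all finite extensions of $F$ have trivial Brauer group. By
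\cite[Chapter II, \S3.1]{S}, the cohomological dimension of $F$ is at most $1$.

Now fix a pair $(q,r)$, and let $f_1,\dots,f_r$ be the equations of $Y_{q,r}$. They are
forms of degree $q$ in $(r+1)q$ variables over $F$. Let $K/F$ be a finite extension of
degree prime to $p$. By Lemma \ref{finite}, the field $K$ is admissible for $Y_{q,r}$,
and $Y_{q,r}(K)=\emptyset$. By Lemma \ref{field}, the algebra
$k(s^{1/q})\otimes_{k(s)}K$ is a field. Lemma \ref{zeros} now shows that the $f_i$ have
no common non-trivial zero over $K$. Thus the system is $p$-anisotropic.

In particular, $F$ is not algebraically closed, so its cohomological dimension is exactly
$1$. By Lemma \ref{smooth}, the field $\hat F$ has all the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Take $r=1$ in Theorem \ref{thm2}.
\end{proof}

The inequality $r(q-1)\geq3$ cannot be dropped from this construction. For
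$(q,r)=(2,1)$ the variety $Y$ is a conic. For $(q,r)=(3,1)$ and $(2,2)$ it is a del Pezzo
surface of degree $6$, and the complement of its lines is a torsor under a torus. In all
three cases $Y$ has a rational point over every field of cohomological dimension $1$ over
which it is defined.

\section{Generalizations}
\label{sec:gen}

Let $F$ and $\hat F$ be the fields of the proof of Theorem \ref{thm2}. The classical
operations on anisotropic forms yield examples in other degrees.

\begin{cor}
\label{systems}
Let $p$ be a prime and $d_1,\dots,d_r$ positive integers. Let $q_i$ be the largest power
of $p$ dividing $d_i$, and assume that $q_i\geq4$ for all $i$. Then over $\hat F$ there
is a non-singular $p$-anisotropic system of forms of degrees $d_1,\dots,d_r$ in
$2(q_1+\dots+q_r)$ variables.
\end{cor}

\begin{proof}
Over $F$, take $p$-anisotropic forms $f_i$ of degree $q_i$ in disjoint sets of $2q_i$
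variables. The system of the powers $f_i^{d_i/q_i}$ is $p$-anisotropic. Apply Lemma
\ref{smooth}.
\end{proof}

\begin{cor}
\label{exponent}
Let $q\geq4$ be a power of a prime $p$, and let $n\geq1$. Then over $\hat F$ there is a
non-singular $p$-anisotropic form of degree $q^n$ in $(2q)^n$ variables. In particular,
$\hat F$ is not $C_i^0$ for any real number $i<3/2$.
\end{cor}

\begin{proof}
Let $f$ be a $p$-anisotropic form of degree $q$ in $2q$ variables over $F$. Set $g_1=f$
and
$$
g_{n+1}=f\big(g_n(x_1),\dots,g_n(x_{2q})\big),
$$
where $x_1,\dots,x_{2q}$ are disjoint sets of variables. By induction, $g_n$ is
$p$-anisotropic of degree $q^n$ in $(2q)^n$ variables. Lemma \ref{smooth} gives the first
assertion.

For $q=4$ we obtain hypersurfaces of degree $4^n$ in $\PP^{8^n-1}$ with no zero-cycle of
odd degree. If $i<3/2$, then $(4^n)^i\leq8^n-1$ for large $n$.
\end{proof}

\end{document}
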